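\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\maxten}{\otimes_{\rm max}}
\newcommand{\minten}{\otimes_{\rm min}}
\newcommand{\cma}{C^*_{\rm max}(A)}
\newcommand{\cea}{C^*_{\rm e}(A)}
\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Ndb}{\mathbb{N}}
\newcommand{\Kdb}{\mathbb{K}}
\newcommand{\Fdb}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The $C^*$-envelopes of $C^*$-nuclear operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every separable unital $C^*$-algebra is stably isomorphic
to the $C^*$-envelope of a $C^*$-nuclear operator algebra. For many
simple $C^*$-algebras, including all purely infinite ones, no
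stabilization is needed. We also show that every separable unital
$C^*$-algebra is the $C^*$-envelope of a nuclear operator system.
\end{abstract}

\maketitle

\section{Introduction}

An operator algebra $A$ is {\em $C^*$-nuclear} if
$A\minten C=A\maxten C$ for all $C^*$-algebras $C$. Blecher and Duncan
proved that a unital $A$ has this property exactly when it is exact and
has their {\em algebra weak expectation property} (AWEP)
\cite[Theorem 5.5]{BD}. The second half of that theorem concerns the
$C^*$-envelope $\cea$. It asserts that if $A$ is moreover
{\em subexact}, that is, if $\cea$ is exact, then $\cea$ is nuclear.
They also asked whether a $C^*$-nuclear algebra can have a nonnuclear
envelope at all \cite[Section 6.4]{BD}. The proof of the second half
used an implication which was withdrawn in \cite{BDe}, after Kavruk
found a gap in it and related it to Kirchberg's conjecture. Our purpose
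is to determine what $C^*$-nuclearity of $A$ does say about $\cea$.

For familiar classes the two behave alike. This is so for Dirichlet
algebras \cite[Proposition 2.13]{BD}. Dor-On and Thompson \cite{DT}
recently showed that the tensor algebra of a $C^*$-correspondence is
$C^*$-nuclear iff the coefficient algebra is nuclear, and in that case
the envelope is nuclear too. On the other hand, Kirchberg and
Wassermann \cite{KW} built a nuclear operator system whose envelope is
its universal $C^*$-algebra, and is not exact. One can also get some
nonnuclear envelopes by adding the compact operators to a copy of the
disk algebra (see the final remarks). Neither construction allows one
to prescribe the envelope, and neither gives a simple one.

Our main result, Theorem \ref{main}, is that {\em $C\otimes\Kdb$ is the
$C^*$-envelope of a $C^*$-nuclear algebra, for every separable unital
$C^*$-algebra $C$}. Thus exactness and the AWEP together put no
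restriction on the stable isomorphism class of the envelope. The
theorem also realizes many simple $C^*$-algebras, among them all
separable unital purely infinite ones, as envelopes of unital
$C^*$-nuclear algebras. The example $M_3(C^*_r(\Fdb_2))$ shows that the
second half of \cite[Theorem 5.5]{BD} fails even for simple envelopes.
One would like to drop the stabilization for every $C$. We have not
achieved this for algebras, but we do so for operator systems in
Theorem \ref{sys}: {\em every separable unital $C^*$-algebra is the
$C^*$-envelope of a nuclear operator system}.

The method is to solve the problem after a compact perturbation, to
push that perturbation back into the given $C^*$-algebra, and to
repeat. The tools are excision of pure states \cite{AAP} and
quasicentral approximate identities \cite{Arv}. The positivity
condition carried through the induction is modeled on the criterion
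$1-1/k\geq0$ for complete Pick kernels (see \cite{AM}), and the
resulting factorizations are variants of Popescu's Poisson transform
\cite{Pop}. A commutative antecedent is Haydon's construction of
simplices with prescribed extreme boundary \cite{Hay}.

We follow \cite{BLM} for operator algebras and \cite{BO} for
$C^*$-algebras. Results of \cite{BD} are numbered as in the arXiv
version. We abbreviate `contractive approximate identity' to cai, and
`unital completely positive' to UCP. If $A$ has a cai then
$A\maxten C\subset\cma\maxten C$ completely isometrically, where $\cma$
is the maximal $C^*$-cover \cite[Lemma 2.2]{BD}. If such an algebra, or
an operator system, generates a $C^*$-algebra $B$, then $B$ is its
envelope iff no proper quotient map of $B$ is completely isometric on
it. An irreducible representation is {\em essential} if its range
contains no nonzero compact operator. We write $\zeta\eta^*$ for the
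operator $\langle\,\cdot\,,\eta\rangle\zeta$. A {\em polynomial} is a
noncommutative $*$-polynomial without constant term.

\section{Excision}\label{exc}

In this section $B$ is a separable $C^*$-algebra with an increasing cai
$(q_n)$ of projections, and $B_0=\bigcup_n q_nBq_n$. The index $v$ runs
over either $\{1\}$ or $\Ndb$. We assume given pairwise inequivalent
essential irreducible representations of $B$ on spaces $H_v$, whose sum
on $H=\bigoplus_v H_v$ is faithful, and unit vectors $\xi_v\in B_0H_v$.
We regard the multiplier algebra $M(B)$ as acting on $H$, and write
$\omega_v$ for the vector state of $\xi_v$. We also fix a dense
sequence $(c_m)$ in the unit ball of $B$.

\begin{definition} For a $*$-subalgebra $D\subset B_0$, not necessarily
closed, put
\[ I(D)=\{b\in B_0:\dim Db<\infty\},\qquad
H(D)={\rm span}\,\textstyle\bigcup_v I(D)H_v . \]
We call $D$ {\em flat} if $H(D)$ is dense in $H$ and contains every
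$\xi_v$. A {\em block} is a finite dimensional $D$-invariant subspace
$F\subset H(D)$ which is the sum of the spaces $F_v=F\cap H_v$. We set
$\M_F=\bigoplus_vB(F_v)\subset B(H)$.
\end{definition}

Any finite subset of $H(D)$ lies in a block. Since $I(D)$ is a right
ideal in $B_0$, Kadison's transitivity theorem gives
$H(D)\cap H_v=I(D)\xi_v$.

\begin{lemma}\label{lift} If $F\subset H_v$ is a block, there is a left
$D$-module map $\beta:F\to I(D)$ with $\beta(\eta)\xi_v=\eta$ for all
$\eta\in F$.
\end{lemma}

\begin{proof} Take a finite dimensional $D$-module $M\subset I(D)$ with
$F\subset M\xi_v$. A faithful state of $B$ gives $M$ an inner product
for which $D$ acts as a $*$-representation. Hence the module map
$M\to M\xi_v$ splits.
\end{proof}

The next lemma replaces finite rank operators by elements of $B$. It is
important for us that (1) and (2) hold exactly.

\begin{lemma}\label{imp} Let $D$ be flat, and let $F$ be a block with
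$\xi_v\in F$ whenever $F_v\neq0$. Let
$\Theta\subset\bigcup_v(H(D)\cap H_v)$ be orthogonal to $F$, and
suppose that each $q_n$ annihilates all but finitely many members of
$\Theta$. Then there is a sequence of completely positive contractions
$j_k:\M_F\to B_0$ such that:
\begin{enumerate}
\item $dj_k(y)=j_k(dy)$ and $j_k(y)d=j_k(yd)$ for $d\in D$; and
$j_k(y)j_k(y')=0$ if $yy'=0$.
\item $j_k(y)$ agrees with $y$ on $F$, and annihilates $\Theta$.
\item For each $k$, the $*$-algebra $D'$ generated by $D$ and
$j_k(\M_F)$ is flat, and $F\cup\Theta\subset H(D')$, provided that
every $\xi_v$ lies in $F\cup\Theta$.
\item For every polynomial $f$, and all tuples ${\bf b}$ from $M(B)$
and ${\bf y}$ from $\M_F$,
\[ \limsup_k\Vert f({\bf b},j_k({\bf y}))\Vert\leq
\sup_{0\leq t\leq1}\Vert f({\bf b},t{\bf y})\Vert . \]
\end{enumerate}
\end{lemma}

\begin{proof} Take an orthonormal basis $(\eta_l)$ of $F$ with
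$\eta_l\in H_{v(l)}$, and let $b_l=\beta(\eta_l)$, using Lemma
\ref{lift} on each $F_v$. Only finitely many of the vectors
$b_l^*\eta_m$ and $b_l^*\theta$ ($\theta\in\Theta$) are nonzero. Fix
$v$ with $F_v\neq0$, and a projection $q=q_n$ fixing these vectors and
$\xi_v$. By transitivity there is a positive contraction $c\in qBq$
which agrees with $\xi_v\xi_v^*$ on all of them. Let $a$ be a strictly
positive contraction in $\{b\in qBq:b\xi_v=b^*\xi_v=0\}$, and set
$a_v=c(q-a)c$. Then $a_v$ also agrees with $\xi_v\xi_v^*$ on these
vectors, and $\omega_v$ is the only state with value $1$ at $a_v$.

Let $\chi_{v,k}\in B(H)$ be the spectral projection of $a_v$ for
$(1-1/k,1]$. We claim that
\begin{equation}\label{ex}
\Vert\chi_{u,k}\,b\,\chi_{v,k}-\langle b\xi_v,\xi_u\rangle\chi_{v,k}\Vert
\to0,\qquad b\in B.
\end{equation}
For $u=v$ this holds because any sequence of vector states from the
spaces $\chi_{v,k}H$ converges weak* to $\omega_v$. For $u\neq v$ it
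follows that
$\limsup_k\Vert\chi_{u,k}b\chi_{v,k}\Vert^2\leq\omega_v(b^*a_u^mb)$ for
every $m$. The right side tends to $0$ as $m\to\infty$, since $a_u$
fixes no nonzero vector of $H_v$.

By (\ref{ex}) there is a $k_0$ for which the matrix
$[\chi_{v(l),k_0}b_l^*b_m\chi_{v(m),k_0}]$ is within $1/2$ of
${\rm diag}(\chi_{v(l),k_0})$. Put $\Omega=(1-1/k_0,1]$, and take a
strictly positive $\psi_0\in C_0(\Omega)$ with $\psi_0(1)=1$. Let
$x=V|x|$ be the polar decomposition of the row
$x=[b_l\psi_0(a_{v(l)})]$, and write $V=[V_l]$. With
$\delta={\rm diag}(\psi_0(a_{v(l)}))$ we have
$\frac12\delta^2\leq x^*x\leq\frac32\delta^2$. So $|x|$ and $\delta$
have the same support and generate the same closed right ideal. Hence
\[ V_l^*V_m=\delta_{lm}\chi_{v(l),k_0},\qquad
V_l\psi(a_{v(l)})\in B_0\quad(\psi\in C_0(\Omega)). \]
We have $dx=x[\langle d\eta_m,\eta_l\rangle]$ for $d\in D$. Since $D$
is selfadjoint, $V$ satisfies the same relation. By the choice of the
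$a_v$, the operator $x^*$ annihilates $\Theta$, and takes $\eta_m$ to
the column whose only nonzero entry is $\xi_{v(m)}$ in place $m$. As
$x$ takes this column back to $\eta_m$, these three statements hold for
$V$ too.

For $k>k_0$ choose a Cantor function $\phi_k:[0,1]\to[0,1]$ which is
$0$ on $[0,1-1/k]$ and $1$ near $1$. Since $H$ is separable, we may
arrange that $\phi_k$ is locally constant off a compact set which is
null for the spectral measures of the $a_v$. Define $*$-homomorphisms
$J_k:C_0((0,1],\M_F)\to B_0$ by
\[ J_k(\psi\otimes\eta_l\eta_m^*)=V_l\,\psi(\phi_k(a_v))V_m^*,\qquad
v(l)=v(m)=v, \]
and let $j_k(y)$ be the image of the function $t\mapsto ty$. Then (1)
and (2) follow from the properties of $V$.

If $\psi\in C_0(\Omega)$ is supported in an interval where $\phi_k$ is
constant, then the elements $V_l\psi(a_{v(l)})$ span a $D'$-module.
Thus $H(D')$ contains $F$, and its closure contains the range of $V$.
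Next take $\psi_1\in C_0(\Omega)$ with $\psi_1\phi_k=\phi_k$, and put
$z=\sum_lV_l\psi_1(a_{v(l)})V_l^*$. This commutes with $D$, and
$j_k(y)(1-z)=0$. So $(1-z)I(D)\subset I(D')$, and
$H(D')\supset(1-z)H(D)\supset\Theta$. As $zH$ lies in the range of $V$,
we have proved (3).

For (4), let $J=(J_k)$, mapping into $\ell^\infty(M(B))/c_0(M(B))$. Let
$\mathcal C$ be the $C^*$-algebra generated there by $M(B)$ and the
range $R$ of $J$. Apply (\ref{ex}) to
$\psi(a_{v(l)})V_l^*bV_m\psi(a_{v(m)})$, with a fixed $\psi$ equal to
$1$ near $1$. This gives $J(f_1)bJ(f_2)=J(f_1bf_2)$ for $b\in M(B)$.
Writing $j=(j_k)$, we get by induction on the length of words that
\begin{equation}\label{her}
J(f_1)\,f({\bf b},j({\bf y}))\,J(f_2)
=J\big(t\mapsto f_1(t)f({\bf b},t{\bf y})f_2(t)\big).
\end{equation}
In particular $R$ is hereditary in $\mathcal C$. Let $\pi$ be an
irreducible representation of $\mathcal C$. If $\pi(R)=0$ then
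$\Vert\pi(f({\bf b},j({\bf y})))\Vert\leq\Vert f({\bf b},0)\Vert$.
Otherwise $\pi(R)$ acts irreducibly on its essential subspace. So there
are $t$, $v$ and a unit vector $\zeta$ with
$\langle\pi(J(f_1))\zeta,\zeta\rangle=\langle f_1(t)\xi_v,\xi_v\rangle$
for all $f_1$. Use (\ref{her}) with $f_1=f_2$ a positive contraction
equal to $\xi_v\xi_v^*$ at $t$. We obtain
\[ \langle\pi(f({\bf b},j({\bf y})))\zeta,\zeta\rangle
=\langle f({\bf b},t{\bf y})\xi_v,\xi_v\rangle \]
for all $f,{\bf b},{\bf y}$. Since $\zeta$ is cyclic,
$\Vert\pi(f({\bf b},j({\bf y})))\Vert\leq\Vert f({\bf b},t{\bf y})\Vert$.
\end{proof}

The following lemma will remove our standing assumption on the
representations.

\begin{lemma}\label{red}
{\rm (1)} A nonzero separable antiliminal $C^*$-algebra has an infinite
sequence of pairwise inequivalent essential irreducible representations
with faithful sum.

{\rm (2)} Let $X$ be an operator system, or a subalgebra with cai, in a
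$C^*$-algebra $C$. If $X$ contains an ideal $J$ of $C$, and $C/J$ is
the envelope of $X/J$, then $C$ is the envelope of $X$.
\end{lemma}

\begin{proof} (1) The common kernel of the essential irreducible
representations has no such representations itself. So it is
postliminal by Glimm's theorem, and hence zero. By separability,
countably many of them have zero common kernel. The family may be taken
infinite, because the kernel of an essential irreducible representation
is shared by uncountably many inequivalent ones (see \cite[4.7.2]{Dix}).

(2) Clearly $X$ generates $C$. If $C\to C/K$ is completely isometric on
$X$, then $K\cap J=0$. For a cai $(e_t)$ of $J$ and a matrix $x$ over
$X$,
\[ \Vert x+J\Vert=\lim_t\Vert x-xe_t\Vert=\lim_t\Vert x-xe_t+K\Vert
=\Vert x+J+K\Vert . \]
Hence $K\subset J$, and so $K=0$.
\end{proof}

\section{$C^*$-nuclear algebras with a given envelope}\label{alg}

\begin{theorem}\label{main} Let $C$ be a separable unital $C^*$-algebra.
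\begin{enumerate}
\item[(i)] $C\otimes\Kdb$ is the $C^*$-envelope of a $C^*$-nuclear
operator algebra with a cai.
\item[(ii)] If $C$ is simple and purely infinite, then $C$ is the
$C^*$-envelope of a unital $C^*$-nuclear operator algebra.
\item[(iii)] If $C$ is simple and is generated by $1$ and $d^2$
selfadjoint elements, then $M_{d+1}(C)$ is the $C^*$-envelope of a
unital $C^*$-nuclear operator algebra.
\end{enumerate}
\end{theorem}

We deduce this in Section \ref{exs} from the following criterion, whose
proof occupies the rest of the present section.

\begin{theorem}\label{crit} In the setting of Section {\rm \ref{exc}},
suppose that $q_n=\sum_{v\leq n}p_v$ for orthogonal projections $p_v$
with $p_v\xi_v=\xi_v$. Suppose given countably many elements
$x_i\in p_{\ell(i)}Bp_{s(i)}$, where $\ell$ and $s$ are finite-to-one,
and a positive invertible $g\in M(B)$, such that:
\begin{enumerate}
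\item[(S1)] $x_ix_{i'}=0$ and $x_i^*\xi_v=0$ for all $i,i',v$; and each
$p_{\ell(i)}H_{s(i)}$ contains a nonzero vector annihilated by all the
$x_{i'}^*$.
\item[(S2)] The $*$-algebra $D_0$ generated by the $p_v$ and $x_i$
satisfies $\dim D_0p_v<\infty$ for all $v$.
\item[(S3)] $gp_v=p_vg$ and $g\xi_v=\xi_v$ for all $v$; and the
elements $gx_ig^{-1}$ generate $B$ as a $C^*$-algebra.
\end{enumerate}
Then $B=\cea$ for a $C^*$-nuclear subalgebra $A$ containing every $p_v$.
\end{theorem}

We will construct a linear map $\Lambda$ from a subspace of $H$ into
$B$, with $\Lambda(\zeta)\xi_v=\zeta$ for $\zeta\in H_v$, whose range
is an algebra. Conjugating by $g$ and closing will give $A$. The map
$\Lambda$ is a limit of finite rank maps $T$, which we now describe.

Let $E=\sum_v\xi_v\xi_v^*$ and $H^+=(1-E)H$, and write $F^+=F\cap H^+$
for a subspace $F$. Operators on $H^+$ are extended by zero to $H$. Put
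$\Gamma=g^{-2}=E+\Gamma_+$. If $\kappa$ is a bounded finite rank linear
map from $H$ to a unital $C^*$-algebra, and $y$ is in that algebra, set
\[ \kappa[X,y]=\sum_{l,m}\langle X\eta_m,\eta_l\rangle\,
\kappa(\eta_l)\,y\,\kappa(\eta_m)^*,\qquad X\in B(H), \]
where $(\eta_l)$ is an orthonormal basis of $(\ker\kappa)^\perp$. This
is weak* continuous in $X$, and
$\kappa[\zeta\eta^*,y]=\kappa(\zeta)y\kappa(\eta)^*$. If $y\geq0$ then
$\kappa[\,\cdot\,,y]$ factors through a matrix algebra by completely
positive maps.

\begin{definition} A {\em stage of level $n$} is a quadruple
$(D,N,F,T)$ satisfying {\rm (a)--(d)}.
\begin{enumerate}
\item[(a)] $D\supset D_0$ is flat, and
$F\subset\bigoplus_{v\leq n}H_v$ is a block containing $\xi_v$ for
$v\leq n$.
\item[(b)] $N\subset D$ is a nilpotent subalgebra with $x_i\in N$,
$Nx_i=0$ and $N^*\xi_v=0$ for all $i,v$. Each space
$Z_i=\{\theta\in H(D)\cap p_{\ell(i)}H_{s(i)}:N^*\theta=0\}$ is nonzero.
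\item[(c)] $T:H\to N$ is linear and vanishes on $(F^+)^\perp$. Also
$T(p_v\zeta)=p_vT(\zeta)$ and $T(H_v)\subset Bp_v$; and
$T(x\zeta)=xT(\zeta)$ for $x\in N$ and $\zeta\in H^+$.
\end{enumerate}
Define $U\in B(H)$ by $U\zeta=T(\zeta)\xi_v$ for $\zeta\in H_v$. Since
$T[\Gamma_+,\,\cdot\,]$ is a nilpotent map on $B(H)$, there is a unique
$P$ with $P+T[\Gamma_+,P]=\Gamma_+$. The last condition is:
\begin{enumerate}
\item[(d)] The spectrum of $U$ lies in $[0,1)$, and
$\Vert g\,T[P,\Gamma]\,g\Vert<1$.
\end{enumerate}
\end{definition}

Both $U$ and $P$ are supported on $H^+$, leave each $H_v$ invariant,
and commute with each $p_v$. Also $P=P^*$. For $P$ these facts follow
from the finite Neumann series.

\begin{lemma}\label{pick} Assume {\rm (a)--(c)}.
\begin{enumerate}
\item If $\kappa(\zeta)\kappa(\eta)=\kappa(T(\zeta)\eta)$ for
$\zeta,\eta\in H^+$, then $\Delta=y-\kappa[P,y]$ satisfies
$\Delta+\kappa[\Gamma_+,\Delta]=y$.
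\item Let $R$ be a finite rank operator on $H^+$ leaving each $H_v^+$
invariant, and put $T_R(\zeta)=T(\zeta)+(R\zeta)\xi_v^*$ for
$\zeta\in H_v$. Then
\[ \Gamma-T_R[P,\Gamma]=E+P-(U+R)P(U+R)^*. \]
\item If {\rm (d)} holds too, then $P$ is positive and invertible on
$H^+$, and $|U|_P<1$. Here $|X|_P=\Vert P^{-1/2}XP^{1/2}\Vert$,
computed on $H^+$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) If $X,Y$ are supported on $H^+$ then
$\kappa[X,\kappa[Y,y]]=\kappa[T[X,Y],y]$, as one checks on rank one
operators. Thus $\kappa[\Gamma_+,\kappa[P,y]]=\kappa[\Gamma_+-P,y]$,
which is the assertion.

(2) By (1) with $\kappa=T$ and $y=\Gamma_+$, we have
$\Gamma_+-P=T[P,\Gamma_+]$, and this equals $T_R[P,\Gamma_+]$. Next,
$T_R[X,E]=(U+R)X(U+R)^*$ if $X=\zeta\eta^*$ with $\zeta,\eta$ in the
same $H_v$. So this holds for $X=P$, and we add the two identities.

(3) By (d), and (2) with $R=0$, we have $P-UPU^*\geq\delta$ on $H^+$
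for some $\delta>0$. Since $U^m\to0$,
$P=\sum_{m\geq0}U^m(P-UPU^*)U^{*m}\geq\delta$ there. Finally,
$UPU^*\leq(1-\delta/\Vert P\Vert)P$.
\end{proof}

\begin{proof} (Of Theorem \ref{crit}) \ By (S2), $I(D_0)=B_0$. So
$(D_0,{\rm span}\{x_i\},0,0)$ is a stage of level $0$. In Steps 1--4 we
pass from a stage $(D,N,F,T)$ of level $n-1$ to one of level $n$.

\smallskip

{\em Step 1: inserting the generators.} Each $Z_i$ is infinite
dimensional. Indeed let $0\neq\theta\in Z_i$, apply Lemma \ref{lift} to
$D\theta$, and put $b=\beta(\theta)$. Then $p_{\ell(i)}b=b$ and
$N^*b=0$, so $0\neq bH_{s(i)}\subset Z_i$. Now use that the
representation is essential.

For the finitely many $i$ with $s(i)\leq n$, choose orthonormal vectors
$\theta_i\in Z_i^+$ orthogonal to $F$. Replace $T$ by
$T+\eps\sum_i\langle\,\cdot\,,\theta_i\rangle x_i$, and enlarge $F$ to
a block containing these $\theta_i$ and the $\xi_v$ with $v\leq n$.
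Condition (c) persists, since $N^*\theta_i=0$ and $Nx_i=0$. The new $U$
has range orthogonal to the $\theta_i$, and agrees with the old one on
such vectors. So it has no new nonzero eigenvalues. The inequality in
(d) persists for small $\eps>0$, since $T[P,\Gamma]$ is a polynomial in
$\eps$. We now have a stage of level $n$, with $x_i\in T(H^+_{s(i)})$
for $s(i)\leq n$. Note that $T$ is unchanged on the old block. In Steps
2--4 the letters $F,T,U,P$ refer to this stage.

\smallskip

{\em Step 2: cutoffs.} By a {\em cutoff} we mean a convex combination
$h$ of projections onto blocks lying between $F$ and
$\bigoplus_{v\leq n}H_v$. It commutes with $D$ and $E$, its range is a
block, and $Th=T$ and $hU=Uh=U$. Given such a block $L$, the
projections onto the larger ones form a cai for
$\bigoplus_{v\leq n}\Kdb(H_v)$, by flatness. Their convex hull contains
a cai which is quasicentral for $P^{1/2}$ \cite{Arv}. Hence for every
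$\delta>0$ there is a cutoff $h$ with $h=1$ on $L$ and
$|h|_P\leq1+\delta$.

Choose $\lambda\geq1$ with $\Gamma_+\leq\lambda P$, and put
$\eps_n=1/(n\lambda)$. Fix a cutoff $h_0$ with
$h_0Ph_0\leq(1+\eps_n)P$. Write $h_0Ph_0=\sum_l\zeta_l\zeta_l^*$, a
finite sum with $\zeta_l\in(h_0H)^+$.

\smallskip

{\em Step 3: recovering the generators.} For $v\leq n$ choose a unit
vector $\tau_v\in H(D)\cap H_v^+$ with $T(\tau_v)=0$. For
$\zeta\in H_v^+$ and $0\leq t\leq1$ put
\[ \Lambda_t(\zeta)=T(\zeta)+t\,((1-U)\zeta)\xi_v^* . \]
Let $\mathcal E\subset C([0,1],B(H))$ be the $C^*$-algebra generated by
all the functions $t\mapsto g\Lambda_t(\zeta)g^{-1}$. For
$\zeta=\tau_v$ this function is $t(g\tau_v)\xi_v^*$. So $\mathcal E$
contains $\psi(t)\xi_v\xi_v^*$ for every $\psi\in C_0(0,1]$.
Multiplying, it contains $\psi(t)\big(g(t+(1-t)U)\zeta\big)\xi_v^*$. By
(d), $t+(1-t)U$ is invertible on $H_v^+$ for $t>0$. A partition of
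unity now shows that $\mathcal E$ contains $(g\eta(t))\xi_v^*$ for every
$\eta\in C_0((0,1],H_v^+)$. Subtracting, $\mathcal E$ contains the
constants $gT(\zeta)g^{-1}$. Thus there are finitely many vectors
$\zeta'_m\in\bigcup_{v\leq n}H_v^+$, which we may take in $H(D)$, and
polynomials $f_i$, with
\begin{equation}\label{gen}
\sup_t\big\Vert f_i\big((g\Lambda_t(\zeta_m')g^{-1})_m\big)-gx_ig^{-1}
\big\Vert<1/n,\qquad s(i)\leq n.
\end{equation}
Let $L\subset\bigoplus_{v\leq n}H_v$ be a block containing $h_0H$, the
$\tau_v$ and the $\zeta_m'$.

\smallskip

{\em Step 4: the new stage.} Let $r\in[1/2,1)$, to be specified below.
Choose a cutoff $h$ with $h=1$ on $L$ and $(1-r)|U|_P+r|h|_P<1$, and
put $F'=hH$. Let $\Theta$ consist of the $\xi_v$ with $v>n$, and of one
nonzero vector from each $Z_i\cap(F')^\perp$. Apply Lemma \ref{imp} to
$F'$ and $\Theta$. For large $k$ let $j=j_k$ and $D'$ be as given
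there. Define a linear contraction $w:(F')^+\to D'$ by
$w(\eta)=j(\eta\xi_v^*)$ for $\eta\in(F'_v)^+$. Put
\[ N'=N+w((F')^+),\qquad
T'(\zeta)=T(\zeta)+r\,w((h-U)\zeta)\quad(\zeta\in H^+), \]
and let $T'=0$ on $EH$.

We check that $(D',N',F',T')$ is a stage. Lemma \ref{imp}(1) gives
$xw(\eta)=w(x\eta)$ for $x\in N$, and $w(\eta)N'=0$. With parts (2) and
(3) of that lemma, this yields (a) and (b). In (c) only the last
identity needs comment. It holds for $x\in N$ because $h$ and $U$
commute with $N$ on $H^+$. If $x=w(\eta)$ then both sides vanish:
$xN'=0$, and $xH^+\perp F'$ by Lemma \ref{imp}(2).

The new operator $U'=U+r(h-U)$ on $H^+$ is the direct sum of $(1-r)U+r$
on $F^+$ and $rh$ on $H^+\ominus F^+$. So its spectrum lies in $[0,1)$.
For $\zeta,\eta\in H^+$ we have
$T'(\zeta)T'(\eta)=T(\zeta)T'(\eta)=T'(T(\zeta)\eta)$. Thus Lemma
\ref{pick}(1) applies to $\kappa=T'$ relative to both $T$ and $T'$. As
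$T'[\Gamma_+,\,\cdot\,]$ is nilpotent, the solution $\Delta$ there is
unique, and so $T'[P',\Gamma]=T'[P,\Gamma]$. By Lemma \ref{imp}(4),
\[ \limsup_k\Vert g\,T'[P,\Gamma]\,g\Vert\leq
\sup_t\Vert g\,T_{rt(h-U)}[P,\Gamma]\,g\Vert . \]
The operators on the right are positive, and
$\sup_t|U+rt(h-U)|_P<1$ by convexity. So the right side is less than
$1$ by Lemma \ref{pick}(2), and (d) holds for large $k$.

We claim that if $r$ is close enough to $1$, and then $k$ is large
enough, every linear $\Lambda:L^+\to B$ with
\begin{equation}\label{close}
\Vert\Lambda(\zeta)-T'(\zeta)\Vert\leq(1-r)\Vert(1-U)\zeta\Vert,
\qquad\zeta\in L^+,
\end{equation}
satisfies
\begin{align}
&\Big\Vert\sum_lg\Lambda(\zeta_l)\Gamma\Lambda(\zeta_l)^*g\Big\Vert
\leq1+2\eps_n,\label{A}\\
&\big\Vert f_i\big((g\Lambda(\zeta'_m)g^{-1})_m\big)-gx_ig^{-1}\big\Vert
\leq2/n,\qquad s(i)\leq n,\label{B}\\
&\Vert\Lambda(\tau_v)(c_m-1)\Vert\leq\Vert c_m^*\xi_v-\xi_v\Vert+1/n,
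\qquad v,m\leq n.\label{C}
\end{align}
Indeed on $L^+$ we have $T'=T+rw(1-U)$. So $\Lambda$ is within
$2(1-r)\Vert1-U\Vert$ of both $T'$ and $T+w(1-U)$ there, and the norms
of these maps are bounded independently of $r,h,k$. With $T'$ in place
of $\Lambda$, the sum in (\ref{A}) is
$gT'[h_0Ph_0,\Gamma]g\leq1+\eps_n$. With $T+w(1-U)$ in place of
$\Lambda$, Lemma \ref{imp}(4) and (\ref{gen}) bound the limits superior
of the left sides of (\ref{B}) and (\ref{C}) by $1/n$ and
$\Vert c_m^*\xi_v-\xi_v\Vert$ respectively. The claim follows by
uniform continuity of polynomials on bounded sets. We fix such $r$ and
$k$, and the inductive step is complete.

\smallskip

{\em Step 5: the algebra.} Let $(D_n,N_n,F_n,T_n)$ be the stage
obtained at the end of the $n$th step, with associated $U_n,r_n,w_n$.
If $\zeta\in F_n^+$ and $m>n$, then
\begin{gather*}
T_m(\zeta)=T_{m-1}(\zeta)+r_mw_m((1-U_{m-1})\zeta),\\
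(1-U_m)\zeta=(1-r_m)(1-U_{m-1})\zeta .
\end{gather*}
Hence $\Lambda(\zeta)=\lim_mT_m(\zeta)$ exists in norm, and
\begin{equation}\label{ser}
\Lambda(\zeta)=T_n(\zeta)+\sum_{m>n}d_m\,w_m((1-U_n)\zeta),
\end{equation}
where the numbers $d_m=r_m\prod_{n<l<m}(1-r_l)$ have sum $1$. In
particular $\Vert\Lambda(\zeta)-T_n(\zeta)\Vert\leq\Vert(1-U_n)\zeta\Vert$.
So $\Lambda$ satisfies (\ref{close}), and therefore
(\ref{A})--(\ref{C}), at every step. Also $\Lambda(\zeta)\xi_v=\zeta$
if $\zeta\in H_v$.

Since $w_m(\cdot)$ annihilates $F_n^+$ for $m\geq n$, we have
$\Lambda(\zeta)\eta=T_m(\zeta)\eta\in F_n^+$ for $\zeta,\eta\in F_n^+$
and $m\geq n$. Letting $m\to\infty$ in
$T_m(\zeta)T_m(\eta)=T_m(T_m(\zeta)\eta)$ gives
$\Lambda(\zeta)\Lambda(\eta)=\Lambda(\Lambda(\zeta)\eta)$. Extend
$\Lambda$ linearly to $F_\infty=\bigcup_nF_n$ by $\Lambda(\xi_v)=p_v$.
By (c),
\begin{equation}\label{mod}
a\Lambda(\eta)=\Lambda(a\eta),\qquad a\in\Lambda(F_\infty),\ \eta\in F_\infty.
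\end{equation}
So the closure $A$ of $g\Lambda(F_\infty)g^{-1}$ is an algebra
containing the $p_v$, and $(q_n)$ is a cai for it.

\smallskip

{\em Step 6: the envelope.} By (\ref{B}) and (S3), $A$ generates $B$.
Let $K$ be a nonzero ideal of $B$. It acts irreducibly on some $H_v$,
so it contains a contraction $c$ with $c^*\xi_v=\xi_v$. Let $z_n$ be
the element $\Lambda(\tau_v)$ from the $n$th step. Then
$\Vert z_n\Vert\leq1$ by (\ref{close}), and $\Vert z_n\xi_v\Vert=1$. By
(\ref{C}), $\Vert z_n-z_nc\Vert\to0$. Thus the elements
$gz_ng^{-1}\in A$ have norms bounded away from zero, but tend to $0$
modulo $K$. Hence $B=\cea$.

\smallskip

{\em Step 7: $C^*$-nuclearity.} Let $\rho:A\to\cma$ be the canonical
map. Fix $n$, and let $T,P,h_0,\lambda,\zeta_l$ be as in Step 2 at
level $n$. Define
\[ \kappa(\zeta)=\rho\big(g\Lambda(h_0\zeta)g^{-1}\big),\qquad\zeta\in H. \]
For $\zeta,\eta\in H^+$ we have
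$\Lambda(h_0\zeta)h_0\eta=T(h_0\zeta)h_0\eta=h_0T(\zeta)\eta$. So by
(\ref{mod}), Lemma \ref{pick}(1) applies to $\kappa$. Put
$\Delta=1-\kappa[P,1]$, adjoining an identity if necessary. This
commutes with each $\rho(p_v)$, so that $\kappa[E,\Delta]=\rho(q_n)\Delta$.
The lemma therefore gives
\begin{equation}\label{poi}
\kappa[\Gamma,\Delta]=1-(1-\rho(q_n))\Delta .
\end{equation}
Now $\kappa[P,1]=\rho(y)\rho(y)^*$, where $y$ is the row
$[g\Lambda(\zeta_l)g^{-1}]$ over $A$. By (\ref{A}) we get
$\Delta\geq-2\eps_n$, and also
$\Vert\kappa[\Gamma,1]\Vert\leq1+3\lambda\leq4\lambda$. Thus
\[ \Psi_n:B(H)\to\cma,\qquad
\Psi_n(X)=\kappa[g^{-1}Xg^{-1},\Delta+2\eps_n], \]
factors through a matrix algebra by completely positive maps. By
(\ref{poi}), $\Vert\Psi_n(1)\Vert\leq1+10/n$.

Let $a\in\Lambda(F_{n-1})$ and $\tilde a=gag^{-1}$. By (\ref{ser}), $a$
is the sum of an element of $D_{n-1}$ and of multiples of operators
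$j_m(y)$, with $m\geq n$ and $y\in\M_{F_{n-1}}$; here $j_m$ denotes the
map $j$ of the $m$th step. Each $j_m(y)$ is reduced by
$F_m\supset h_0H$ and equals $y$ there, and $h_0y=y=yh_0$. So $a$
commutes with $h_0$, and (\ref{mod}) gives
$\kappa(a\zeta)=\rho(\tilde a)\kappa(\zeta)$ for $\zeta\in H$. Using
(\ref{poi}) and $\tilde aq_n=\tilde a$, we obtain
\[ \Psi_n(\tilde a)=\kappa[a\Gamma,\Delta+2\eps_n]
=\rho(\tilde a)+2\eps_n\rho(\tilde a)\kappa[\Gamma,1]. \]
The last term has norm at most $8\Vert\tilde a\Vert/n$. Hence
$\Psi_n\to\rho$ pointwise on $A$.

For any $C^*$-algebra $C$, the factorization shows that
$\Psi_n\otimes I_C$ is a completely positive map from $B(H)\minten C$
to $\cma\maxten C$, of norm at most $1+10/n$. In the limit,
$\rho\otimes I_C$ is completely contractive from $A\minten C$ to
$\cma\maxten C$. The latter contains $A\maxten C$, so $A$ is
$C^*$-nuclear.
\end{proof}

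\section{Nuclear operator systems}

An operator system $S$ is {\em nuclear} if its identity map is a
pointwise limit of compositions of UCP maps $S\to M_k\to S$ (see
\cite{HP}). Here there are no algebraic relations to preserve, and the
method applies without any matrix structure.

\begin{theorem}\label{sys} Every separable unital $C^*$-algebra $B$ is
the $C^*$-envelope of a nuclear operator system.
\end{theorem}

\begin{proof} Let $J$ be the largest postliminal ideal of $B$. It is
nuclear, so we may assume $J\neq B$. Suppose that $B/J$ is the envelope
of a nuclear system $S_1$, with preimage $S\subset B$. Then $B$ is the
envelope of $S$ by Lemma \ref{red}(2). To see that $S$ is nuclear, take
approximating UCP maps $\phi:S_1\to M_k$ and $\psi:M_k\to S_1$, and
lift $\psi$ to a UCP map $\tilde\psi:M_k\to S$. The identity of $S$ is
approximated by the maps
\[ x\mapsto\sigma(e^{1/2}xe^{1/2})+(1-e)^{1/2}\tilde\psi(\phi(x+J))(1-e)^{1/2}, \]
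where $e$ runs through a quasicentral cai of $J$, and $\sigma$ through
matricial approximations of the identity of $J$. So we may assume that
$B$ is antiliminal. By Lemma \ref{red}(1) we are then in the setting of
Section \ref{exc}, with $q_n=1$ and $D=\Cdb1$.

Put $W=\prod_vB(H_v)$ and $K_n=\bigoplus_{v\leq n}\Kdb(H_v)$. Let
$(b_n)$ be a dense sequence of positive contractions in $B$. We
construct numbers $0<\eps_n\leq\eps_{n-1}/2$ and UCP maps
$\alpha_n,\mu_n:W\to B$, with
\begin{equation}\label{ind}
\Vert\alpha_n\mu_n-\mu_n\Vert\leq\eps_n,\qquad
\Vert\mu_n\mu_{n-1}-\mu_{n-1}\Vert\leq11\eps_{n-1}.
\end{equation}
Here $\alpha_n$ will factor through the compression to a block
$F_n\subset\bigoplus_{v\leq n}H_v$, and $\mu_n=\alpha_n\gamma$ for a
UCP map $\gamma$ on $W$. Begin with $\eps_1=1/2$ and
$\alpha_1=\mu_1=\omega_1(\cdot)1$.

For the inductive step write $\eps=\eps_{n-1}$. Take orthonormal
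$\theta,\theta'\in H_1$ orthogonal to $F_{n-1}$, and put
\[ \alpha(x)=(1-\eps)\alpha_{n-1}(x)+\eps\langle x\theta,\theta\rangle b_n
+\eps\langle x\theta',\theta'\rangle(1-b_n). \]
Then $b_n\in\alpha(W)$ and $\Vert\alpha\mu_{n-1}-\mu_{n-1}\Vert\leq3\eps$.
Also $\alpha(x)=\alpha(pxp)$ for a projection $p\in K_n$ fixing the
$\xi_v$ with $v\leq n$. For these $v$ choose unit vectors
$\tau_v\in(1-p)H_v$. Let $X=\{x\in W:x-\alpha(x)\in K_n\}$. For a
finite rank $h\in K_n$ with $p\leq h\leq1$, the formula
\[ \gamma_h(x)=h^{1/2}xh^{1/2}+(1-h)^{1/2}\alpha(x)(1-h)^{1/2} \]
defines a finite rank UCP map $W\to X$ with $\alpha\gamma_h=\alpha$.
Along a quasicentral cai of such $h$ we have
$\limsup\Vert\gamma_h(x)-x\Vert\leq\Vert\alpha(x)-x\Vert$, and
$\gamma_h(x)\to x$ if $x\in X$.

For $x\in X$ put $\Lambda_t(x)=\alpha(x)+t(x-\alpha(x))$. If $x\in K_n$
and $pxp=0$ then $\Lambda_t(x)=tx$, and these functions generate
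$C_0((0,1],K_n)$. So the $C^*$-algebra generated by all the functions
$\Lambda_t(x)$ contains the constants $\alpha(X)=\alpha(W)$. We can
therefore choose a polynomial $f$, a tuple ${\bf x}$ from $X$, and then
$\gamma=\gamma_{h_0}$ fixing each $\tau_v\xi_v^*$, so that
\[ \sup_t\Vert f(\Lambda_t(\gamma({\bf x})))-b_n\Vert<1/n,\qquad
\Vert\gamma\mu_{n-1}-\mu_{n-1}\Vert\leq4\eps . \]
Choose $\eps_n\leq\eps/2$ so small that moving each entry of a tuple by
$23\eps_n\Vert{\bf x}\Vert$ changes $f$ by at most $1/n$, for tuples of
norm at most $3\Vert{\bf x}\Vert$.

The space $Y=\gamma(W)$ is finite dimensional, and $y-\alpha(y)$ has
finite rank for $y\in Y$. Take $h$ as above, equal to $1$ on a block
supporting all these operators. Let $F_n=hH$, let $j=j_k$ be given by
Lemma \ref{imp} for $F_n$ and $\Theta=\emptyset$, and put
\[ \alpha_n(x)=j(h^{1/2}xh^{1/2})+(1-j(h))^{1/2}\alpha(x)(1-j(h))^{1/2},
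\qquad\mu_n=\alpha_n\gamma . \]
If $j$ is replaced here by multiplication by $t$, and $h$ is
sufficiently quasicentral, the result is close to $\Lambda_t$ on $Y$,
uniformly in $t$. So by Lemma \ref{imp}(4), and polynomial
approximation of the square root, for large $k$ we have
\begin{equation}\label{app}
\Vert\alpha_n(y)-\hat y\Vert\leq\eps_n\Vert y\Vert\quad(y\in Y),
\qquad\text{where }\hat y=\alpha(y)+j(y-\alpha(y)).
\end{equation}
The same lemma allows us to assume that
$\Vert f(\widehat{\gamma({\bf x})})-b_n\Vert<1/n$, and that (\ref{C})
holds with $j(\tau_v\xi_v^*)$ in place of $\Lambda(\tau_v)$.

Since $\hat y$ agrees with $y$ on $F_n$, we have
$\alpha_n(\hat y)=\alpha_n(y)$. So (\ref{app}) gives the first
inequality in (\ref{ind}). For the second, let $x$ be the image under
$\mu_{n-1}$ of a contraction, and let $y=\gamma(x)$. Then
$\Vert\alpha(y)-x\Vert\leq3\eps$ and $\Vert y-\alpha(y)\Vert\leq7\eps$.
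Hence $\Vert\mu_n(x)-x\Vert\leq10\eps+\eps_n$, completing the induction.

By (\ref{ind}), $\nu_n=\lim_m\mu_m\cdots\mu_n$ exists in norm, with
$\Vert\nu_n-\mu_n\Vert\leq22\eps_n$ and $\nu_n=\nu_{n+1}\mu_n$. Let $S$
be the closure of the increasing union of the ranges of the $\nu_n$. As
$m\to\infty$,
\[ \nu_m\nu_n-\nu_n=\nu_m(\nu_n-\mu_{m-1}\cdots\mu_n)\to0 . \]
So $\nu_m\to I$ pointwise on $S$. Since $\nu_m=\nu_{m+1}\mu_m$ factors
through $\M_{F_m}$ by UCP maps, $S$ is nuclear. By (\ref{app}),
$\nu_n(x)$ is within $23\eps_n\Vert x\Vert$ of $\widehat{\gamma(x)}$.
Thus $\Vert f(\nu_n({\bf x}))-b_n\Vert\leq2/n$, and $S$ generates $B$.
Finally $z_n=\nu_n(\tau_v\xi_v^*)\in S$ is within $23\eps_n$ of the
norm one element $j(\tau_v\xi_v^*)$. The argument of Step 6 above now
shows that no proper quotient map of $B$ is isometric on $S$.
\end{proof}

\section{Examples}\label{exs}

We now verify the hypotheses of Theorem \ref{crit} in the cases listed
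in Theorem \ref{main}, and draw some consequences.

\subsection{Stable algebras}

We prove Theorem \ref{main}(i). Suppose first that $C$ is antiliminal.
Let $B=C\otimes\Kdb(\ell^2(\Ndb\times\{0,1,2\}))$, with matrix units
$e_{\alpha,\beta}$, and write $e_\alpha=e_{\alpha,\alpha}$. Lemma
\ref{red}(1) supplies the $H_v$ for $v\in\Ndb$. Put
$p_v=e_{(v,0)}+e_{(v,1)}+e_{(v,2)}$, and take $\xi_v\in e_{(v,0)}H_v$.
The family $(x_i)$ consists of the elements
\[ y_v=e_{(v,1),(v,0)},\qquad z_v=e_{(v,2),(v+1,0)} . \]
Let $(b_v)$ be a dense sequence of positive contractions in $C$, and
define $g$ by
\[ g^2=\bigoplus_v\begin{bmatrix}1&0&0\\0&2+b_v&1\\0&1&2\end{bmatrix}. \]
Condition (S1) holds, using vectors in $e_{(\ell(i),0)}H_{s(i)}$. So
does (S2), since $D_0$ is an algebraic direct sum of matrix algebras.
We have $gx_ig^{-1}=gx_i$, and
\[ (gy_v)^*gz_v=e_{(v,0),(v+1,0)},\qquad
(gy_v)^*gy_v=(2+b_v)\otimes e_{(v,0)} . \]
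So the $C^*$-algebra generated by the $gx_i$ contains every
$C\otimes e_{(u,0),(v,0)}$. It therefore contains
$gBe_{(1,0)}=Be_{(1,0)}$, and so it equals $B$. Thus Theorem \ref{crit}
applies.

In general let $J$ be the largest postliminal ideal of $C$. If $J=C$
take $A=C\otimes\Kdb$. Otherwise let $A\subset C\otimes\Kdb$ be the
preimage of the algebra just constructed for $C/J$. It contains the
$p_v$, so it has a cai. It is an extension of a $C^*$-nuclear algebra
by the nuclear ideal $J\otimes\Kdb$, and such extensions are
$C^*$-nuclear \cite[Corollary 2.11]{BD}. Its envelope is $C\otimes\Kdb$
by Lemma \ref{red}(2).

\subsection{Simple algebras}\label{simple}

Let $B$ be separable and unital, with a faithful essential irreducible
representation. This is automatic if $B$ is simple and infinite
dimensional. Suppose that $e$ is a projection, and that
$x_1,\dots,x_{d+1}$ are partial isometries, with
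\[ e+\sum_{i=1}^{d+1}x_ix_i^*=1,\qquad x_i^*x_i=e\quad(i\leq d),\qquad
x_{d+1}^*x_{d+1}\leq e . \]
Suppose also that $eBe$ is generated by $e$ and $d^2$ selfadjoint
elements. We claim that $B$ is the envelope of a unital $C^*$-nuclear
algebra.

Use the generators as the diagonal entries, and as the real and
imaginary parts of the other entries, of a selfadjoint $d\times d$
matrix. Adding a large scalar gives a positive invertible matrix
$[G_{il}]$ whose entries generate $eBe$. Take $p_1=1$, $\xi_1\in eH$,
and
\[ g^2=e+\sum_{i,l\leq d}x_iG_{il}x_l^*+x_{d+1}x_{d+1}^* . \]
Then (S1) is clear, and $D_0$ is finite dimensional. Since
$(gx_i)^*gx_l=G_{il}$ for $i,l\leq d$, the elements $gx_ig^{-1}=gx_i$
generate a $C^*$-algebra containing $eBe$. It then contains $gBe=Be$,
and so equals $B$. Theorem \ref{crit} proves the claim.

Theorem \ref{main}(iii) is the case $B=M_{d+1}(C)$ and $x_{d+1}=0$ (if
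$C$ is finite dimensional take $A=B$). For (ii), choose isometries
$s_0,\dots,s_3\in C$ with orthogonal ranges. Put $d=3$, $e=s_0s_0^*$,
$x_i=s_is_0^*$ for $1\leq i\leq3$, and $x_4=(1-\sum_is_is_i^*)s_0^*$.
With $(b_n)$ as before, $eCe\cong C$ is generated by $s_0$, $s_1$ and
$\sum_n2^{-n}s_1^ns_0b_ns_0^*s_1^{*n}$, hence by five selfadjoint
elements. This completes the proof of Theorem \ref{main}.

\subsection{The free group}

Every unital $C^*$-nuclear algebra is exact and has the AWEP and the
homomorphism local lifting property \cite[Theorems 3.2 and 5.5]{BD}.
None of the corresponding properties need hold for its envelope.

\begin{corollary}
{\rm (1)} There is a unital $C^*$-nuclear algebra with envelope
$M_3(C^*(\Fdb_2))$. It is not subexact.

{\rm (2)} There is a unital $C^*$-nuclear algebra with envelope
$M_3(C^*_r(\Fdb_2))$. It is subexact, but its envelope is simple and
has neither the weak expectation property nor the local lifting
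property.
\end{corollary}

\begin{proof} Both group algebras are generated by four selfadjoint
elements. The full one is primitive and has no nontrivial projections
\cite{Choi}, so a faithful irreducible representation of it is
essential. The reduced one is simple \cite{Pow}. Thus Section
\ref{simple} applies to both. Now $C^*(\Fdb_2)$ is not exact, while
$C^*_r(\Fdb_2)$ is exact and not nuclear, and so lacks the weak
expectation property (see \cite{BO}). It lacks the local lifting
property because its $Ext$ is not a group \cite{HT,Kir}.
\end{proof}

{\bf Remarks.} 1) \ If one only wants some nonexact envelope, there is
a shortcut. Let $x$ be an infinite multiple of $u\oplus t$, where $u$
is the bilateral shift and $t$ is any contraction. The closed algebra
generated by $1$, $x$ and $\Kdb$ is an extension of the disk algebra by
$\Kdb$, so it is $C^*$-nuclear. Its envelope is $C^*(1,x)+\Kdb$, since
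every nonzero ideal of this contains $\Kdb$. So the envelope has
$C^*(1,t)$ as a quotient. However, it always has characters and minimal
projections.

2) \ We do not know whether every separable unital $C^*$-algebra is
itself the envelope of a $C^*$-nuclear algebra, as Theorem \ref{sys}
suggests. Our proof uses matrix units to find a flat algebra $D_0$ with
which to start the induction. The first case it leaves open is
$C^*_r(\Fdb_2)$.

\end{document}
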